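\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbf{R}}
\def\G{\Gamma}
\def\g{\gamma}
\def\F{\mathcal{F}}
\def\cZ{\mathcal{Z}}
\def\fa{\mathfrak{a}}
\def\smod{{\sigma_{\rm mod}}}
\def\tmod{{\tau_{\rm mod}}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Type}{Type}
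\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Bas}{Bas}
\DeclareMathOperator{\SL}{SL}

\title{Klein--Maskit combination theorem for Anosov subgroups:\\ Non-antipodal ping-pong sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what becomes of the Dey--Kapovich combination theorem when the ping-pong sets are not assumed to be antipodal. Every ping-pong pair, in any flag manifold, has a nonempty set of simple roots attached to it, determined by the Schubert varieties it contains. With respect to these roots, two Anosov subgroups generate an Anosov subgroup if and only if their limit sets are antipodal. For all other roots this fails for suitable groups playing ping-pong on the same sets. The criterion extends to amalgamated free products.
\end{abstract}

Two convex cocompact Kleinian groups which play ping-pong on disjoint compact subsets of the sphere generate a convex cocompact group, isomorphic to their free product. This is a form of Klein's combination theorem, which Maskit extended to amalgams; see \cite{Maskit}, and \cite{TW} for a version for convergence groups.

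In higher rank, convex cocompact groups are replaced by Anosov subgroups and the sphere by a flag manifold. Confirming a conjecture from \cite{DKL}, Dey and Kapovich \cite{DK1} proved the corresponding theorem for free products, under the assumption that \emph{every point of one ping-pong set is antipodal to every point of the other}. Their theorem for amalgams \cite{DK2}, which underlies the virtual combination theorem of Dey and Tsouvalas \cite{DT}, requires the interiors of the two sets to be antipodal. The combination theorems of Danciger, Gu\'eritaud and Kassel \cite{DGK} use properly convex sets in occultation position instead. Antipodality is much stronger than disjointness, and it excludes natural configurations, such as the neighborhoods of linear subspaces used in Nori's Schottky groups \cite{Nori}. This paper removes that assumption and finds exactly which Anosov conditions survive.

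\medskip
Let $G$ be a noncompact semisimple Lie group as in Section \ref{sec:background}, with simple roots $\Delta$, Weyl group $W$, simple reflections $s_\alpha$ and opposition involution $\iota$. A face $\tmod$ of the model chamber corresponds to the nonempty set $\Theta\subset\Delta$ of roots which do not vanish on it. We write $\F_\Theta$ for ${\rm Flag}(\tmod)$, and $\F=\F_\Delta$ for the full flag manifold.

Let $H$ be a proper subgroup of both $\G_A<G$ and $\G_B<G$. A \emph{ping-pong pair} for $(\G_A,\G_B;H)$ is a pair $(A,B)$ of nonempty, compact, proper, $H$-invariant subsets of a flag manifold of $G$ such that
\[
aB\subset\Int A\quad\text{and}\quad bA\subset\Int B\qquad\text{for all } a\in\G_A\setminus H,\ b\in\G_B\setminus H.
\]
We do not require $A$ and $B$ to be antipodal, or even disjoint. When $H$ is omitted, it is trivial. Let $I(A)$ be the set of $w\in W$ such that the preimage of $A$ in $\F$ contains a translate of the Schubert variety $S_w$. Call $\alpha\in\Delta$ \emph{essential} if $s_\alpha I(A)\ne I(A)$, and define the \emph{type} of $A$ by
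\[
\Type(A)=\{\alpha\in\Delta\mid \alpha\text{ or }\iota\alpha\text{ is essential}\}.
\]
The translates of $S_{s_\alpha}$ are called \emph{$\alpha$-stars}. The main theorem is the following.

\begin{maintheorem}[Combination Theorem]\label{thm:A}
Let $(A,B)$ be a ping-pong pair for $(\G_A,\G_B;H)$ in any flag manifold of $G$. Then $\G=\<\G_A,\G_B\>$ is naturally isomorphic to $\G_A*_H\G_B$, and $\Type(A)=\Type(B)\neq\emptyset$.

Suppose that $\G_A,\G_B$ are $\Theta$-Anosov, where $\Theta=\iota\Theta$, and consider the following condition on their limit sets in $\F_\Theta$:
\begin{equation}\label{star}\tag{$*$}
\begin{gathered}
H\text{ is quasiconvex in $\G_A$ and in $\G_B$, and}\\
\Lambda(\G_A)\setminus\Lambda(H)\text{ is antipodal to }\Lambda(\G_B)\setminus\Lambda(H).
\end{gathered}
\end{equation}
\begin{enumerate}
\item If $\Theta\subset\Type(A)$, then $\G$ is $\Theta$-Anosov if and only if \eqref{star} holds.
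\end{enumerate}
If $A,B\subset\F_\Theta$, then moreover:
\begin{enumerate}[resume]
\item We have $\Theta\subset\Type(A)$ whenever $A$ contains the projection of no $\alpha$-star with $\alpha\in\Theta$. This is the case if a single point of $\F_\Theta$ is antipodal to $A$.
\item If \eqref{star} holds, then $\G$ is undistorted in $G$, whatever the type of $A$.
\item If $\G$ is $\Theta$-Anosov, then $\Lambda(\G)\subset A\cup B$.
\end{enumerate}
\end{maintheorem}

For free products, \eqref{star} just says that the two limit sets are antipodal to each other. Theorem \ref{thm:A} contains the main theorem of \cite{DK1} and Theorem A of \cite{DK2}, and its proof uses neither; see Remark \ref{rem:DK}. The restriction $\Theta\subset\Type(A)$ is sharp for every individual pair:

\begin{maintheorem}[Optimality]\label{thm:B}
Let $(A,B)$ be a ping-pong pair for some triple of subgroups. Then it is also a ping-pong pair for two cyclic $\Delta$-Anosov subgroups $\<a\>,\<b\>$, with antipodal limit sets in $\F$, such that for nonempty $\Theta=\iota\Theta$ the group $\<a,b\>$ is $\Theta$-Anosov if and only if $\Theta\subset\Type(A)$.
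\end{maintheorem}

\begin{maincor}\label{cor:C}
\begin{enumerate}
\item If two $\Delta$-Anosov subgroups with antipodal limit sets in $\F$ have a ping-pong pair in some flag manifold, then they generate an Anosov subgroup.
\item Let $G$ be simple and $\emptyset\neq\Theta=\iota\Theta$. Consider the assertion that any two $\Theta$-Anosov subgroups with antipodal limit sets and a disjoint ping-pong pair in $\F_\Theta$ generate a $\Theta$-Anosov subgroup. It is true if and only if $G$ has real rank one or restricted root system $A_2$.
\end{enumerate}
\end{maincor}

Antipodality of the limit sets is not a consequence of the other hypotheses, even for disjoint pairs and $G=\SL(3,\R)$; see Example \ref{ex}. It can be omitted when the ping-pong inclusions are uniform (Corollary \ref{cor:uniform}). We do not know whether it is needed in Theorem \ref{thm:A}(iii), and we do not treat HNN extensions.

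The type of a pair is modeled on the parabolic type of an open semigroup, due to San Martin and Tonelli \cite{SM1,SMT,SM2}. Lemma \ref{lem:transvection} and Proposition \ref{prop:transverse} are versions of their results, proved here in the form we need. The use of ideals in $W$ and their thickenings comes from Kapovich, Leeb and Porti \cite{KLP3}. For compact families of matrices, invariant sets satisfying a transversality condition are known to give singular value gaps \cite{BG,BPS}. The main difficulty here is that infinitely many letters occur, and their images can approach the frontiers of $A$ and $B$, where transversality may be lost. We therefore cut words at their short letters, and use the sets $A,B$ only at the cuts. Between the cuts, only the limit sets are used.

\subsubsection*{Organization of the paper}
Section \ref{sec:prelim} collects background. In Section \ref{sec:type} we derive from $(A,B)$ a new pair for each essential root. Sections \ref{sec:contraction} and \ref{sec:long} contain the estimates at the cuts and between the cuts, and Section \ref{sec:conclusion} combines them to prove Theorem \ref{thm:A}. Theorem \ref{thm:B} and Corollary \ref{cor:C} are proved in Section \ref{sec:optimal}. Section \ref{sec:consequences} gives applications and an example.

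\section{Preliminary notions and results}\label{sec:prelim}

\subsection{Reduced forms}
Every element of $\G_A*_H\G_B$ outside $H$ is a \emph{reduced} product $x_1\cdots x_k$ of letters taken alternately from $\G_A\setminus H$ and $\G_B\setminus H$. Let $(A,B)$ be a ping-pong pair. The \emph{target} of the product is $A$ if $x_1\in\G_A$, and $B$ otherwise. Its \emph{source} is $B$ if $x_k\in\G_A$, and $A$ otherwise. A reduced product maps its source into the interior of its target.

\begin{lemma}\label{lem:pingpong}
If a ping-pong pair exists, the natural homomorphism $\G_A*_H\G_B\to G$ is injective.
\end{lemma}
\begin{proof}
An element which is not conjugate into a factor is conjugate to a reduced product with source and target $A$. This product maps $A$ into $\Int A$, and $\Int A\ne A$ because flag manifolds are connected.
\end{proof}

\subsection{Geometric background}\label{sec:background}
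We assume that $G$ has finitely many components, that its identity component $G^0$ is noncompact and semisimple with finite center, and that $G$ acts on the Tits building preserving types. The last condition holds if $G$ is connected, and also under the standing assumptions of \cite{DK1}.

Fix a Cartan decomposition $G=K\exp(\fa^+)K$, with Cartan projection $\mu:G\to\fa^+$. Recall that $\mu(g^{-1})=\iota\mu(g)$ and $\|\mu(hg)-\mu(g)\|\le\|\mu(h)\|$. Let $P=M\exp(\fa)N$ be the minimal parabolic subgroup and $N^-$ the unipotent group opposite to $N$. Thus $\F=G/P$ is the space of chambers, with base point $\smod$. Let $w_0$ be the longest element of $W$. Put $W_\Theta=\<s_\alpha\mid\alpha\notin\Theta\>$ and $W_\alpha=W_{\{\alpha\}}$. In the Bruhat order, $w\in W_\alpha$ if and only if $s_\alpha\not\le w$.

The \emph{Iwasawa cocycle} $\kappa:G\times\F\to\fa$ is defined by $gk\in K\exp(\kappa(g,k\smod))N$ for $k\in K$. It satisfies $\kappa(gh,\sigma)=\kappa(g,h\sigma)+\kappa(h,\sigma)$.

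\subsection{Flag varieties}\label{sec:flags}
The relative position of two chambers is given by $\pos(g\smod,gw\smod)=w\in W$. The Schubert cells and varieties are
\[
C_w(\sigma)=\{z\in\F\mid\pos(\sigma,z)=w\},\qquad S_w(\sigma)=\overline{C_w(\sigma)}=\bigcup_{u\le w}C_u(\sigma).
\]
The $\alpha$-star through $\sigma$ is $\St_\alpha(\sigma)=S_{s_\alpha}(\sigma)$. We use the following basic property of buildings:
\begin{equation}\label{eq:panel}
\pos(\sigma,z)=w\quad\Longrightarrow\quad\{\pos(\sigma',z)\mid\sigma'\in\St_\alpha(\sigma)\}=\{w,s_\alpha w\}.
\end{equation}
A chamber $\sigma$ is \emph{$\alpha$-transverse} to $\zeta$ if $\pos(\zeta,\sigma)\in w_0W_\alpha$. A set is $\alpha$-transverse to $\zeta$ if all its points are. By \eqref{eq:panel}, $\pos(\zeta,\cdot)$ takes two values $u$, $us_\alpha$ on each $\alpha$-star. Hence \emph{no $\alpha$-star is $\alpha$-transverse to a chamber}. For $\Theta=\iota\Theta$, two points of $\F_\Theta$ are antipodal if and only if chambers lying over them are $\alpha$-transverse for every $\alpha\in\Theta$.

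\subsection{Regular transvections}
A \emph{regular transvection} is a conjugate $g$ of some $\exp X$ with $X\in\Int\fa^+$. It has an attracting chamber $g_+$ and a repelling chamber $g_-$, and every antipodal pair of chambers arises in this way. For $w\in W$, the element $g$ fixes the unique chamber $z_w\in C_w(g_+)\cap C_{w_0w}(g_-)$. As $n\to+\infty$, we have $g^nz\to z_w$ for $z\in C_{w_0w}(g_-)$, and $g^{-n}z\to z_w$ for $z\in C_w(g_+)$.

\begin{lemma}\label{lem:transvection}
Every nonempty open subsemigroup $S\subset G$ contains a regular transvection.
\end{lemma}
\begin{proof}
The open set $S\cap G^0$ is nonempty, so it meets a Cartan subgroup. Taking a power, we see that $S$ meets the identity component of this subgroup. That component has the form $T\exp(\fa')$, where $T$ is a compact torus and $\fa'$ is conjugate into $\fa$. Perturb the $T$-coordinate to an element of finite order and take another power. This gives an element of $S$ in a conjugate of $\exp\fa$. A final perturbation within that conjugate makes it regular.
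\end{proof}

\begin{lemma}\label{lem:dynamics}
Let $g$ be a regular transvection and let $z\in C_{w_0w}(g_-)$.
\begin{enumerate}
\item If $Z\subset\F$ is compact, $z\in Z$ and $gZ\subset\Int Z$, then $S_w(g_+)\subset\Int Z$.
\item There is a neighborhood $U$ of $z$ such that, as $n\to+\infty$, the sets $g^nU$ accumulate only in $S_w(g_+)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $z_w=\lim g^nz\in Z$, so $z_w=gz_w\in\Int Z$. If $y\in C_w(g_+)$, then $g^{-n}y\in Z$ for large $n$, so $y\in Z$. Therefore $S_w(g_+)\subset Z$, and $S_w(g_+)=gS_w(g_+)\subset\Int Z$.

(ii) We may assume $g\in\exp(\Int\fa^+)$, so that $z\in Ow\smod$ for a relatively compact open set $O\subset N^-$. Since $OP$ is open in $G$, the set $U=OPw\smod=O\,C_w(g_+)$ is open. Now $g^nU=(g^nOg^{-n})C_w(g_+)$, and $g^nOg^{-n}\to\{1\}$.
\end{proof}

\subsection{Linear representations}
Let $\alpha\in\Delta$, and let $\mathfrak n_\alpha$ be the nilradical of the corresponding maximal parabolic subalgebra of $\mathfrak g$. Put $d=\dim\mathfrak n_\alpha$, and let $V_\alpha\subset\bigwedge^d\mathfrak g$ be the span of the $G$-orbit of the line $\bigwedge^d\mathfrak n_\alpha$. This line is the highest weight space of $V_\alpha$. Its weight $\chi_\alpha$ is a positive multiple of the fundamental weight of $\alpha$, and the next weight is $\chi_\alpha-\alpha$; cf.\ \cite[\S3]{GGKW}. Give $V_\alpha$ a $K$-invariant inner product for which $\exp\fa$ is symmetric, and let $\|g\|_\alpha$ be the operator norm. We drop the index when the root is clear. Then
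\[
\log\|g\|=\chi_\alpha(\mu(g)),\qquad \alpha(\mu(g))=2\log\|g\|-\log\|{\textstyle\bigwedge^2}g\|\le 2\log\|g\|.
\]
Since $\|\bigwedge^2\cdot\|$ is submultiplicative, for $g=g_1\cdots g_m$ we obtain
\begin{equation}\label{eq:gap}
\|g\|\ge e^{-L}\prod_j\|g_j\|\quad\Longrightarrow\quad\alpha(\mu(g))\ge\sum_j\alpha(\mu(g_j))-2L.
\end{equation}

Let $v$ be a unit highest weight vector. For $k\in K$, define, up to sign, the unit vector $v_{k\smod}=kv$ and the unit covector $\varphi_{kw_0\smod}=\<kv,\cdot\>$. Then $gv_\sigma\in\R v_{g\sigma}$ and $\varphi_\zeta\circ g\in\R\varphi_{g^{-1}\zeta}$. Moreover,
\[
\varphi_\zeta(v_\sigma)\ne0\iff\sigma\text{ is $\alpha$-transverse to }\zeta.
\]
If $\alpha\in\Theta=\iota\Theta$, then $\pm v_\sigma$ and $\pm\varphi_\sigma$ depend only on the image of $\sigma$ in $\F_\Theta$. By analyticity, the vectors $v_\sigma$, with $\sigma$ in any nonempty open set, span $V_\alpha$.

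We have $\log|gv_\sigma|=\chi_\alpha(\kappa(g,\sigma))$. Also $(\chi_\alpha-\alpha)(\kappa(g,\sigma))\le\log\|g\|$, because the exponential of the left side is an eigenvalue of an element of $KgK\cap\exp(\fa)N$. Subtracting gives
\begin{equation}\label{eq:cocycle}
\alpha(\kappa(g,\sigma))\ge\log\frac{|gv_\sigma|}{\|g\|}.
\end{equation}

\begin{lemma}\label{lem:generic}
For every nonempty open $U\subset\F$ there is $C$ with the following property: for each $g\in G$, some $\sigma\in U$ satisfies $\|\kappa(g,\sigma)-\mu(g)\|\le C$.
\end{lemma}
\begin{proof}
Let $f(\sigma)$ be the minimum over $\alpha\in\Delta$ of $|\<v,v_\sigma\>|$, computed in $V_\alpha$. The function $f$ is continuous, and positive on a dense set. By compactness of $K$, there is $c>0$ such that for each $l\in K$ some $\sigma\in U$ has $f(l\sigma)\ge c$. If $g\in K\exp(\mu(g))l$, this $\sigma$ satisfies $c\|g\|_\alpha\le|gv_\sigma|\le\|g\|_\alpha$ for all $\alpha$. The weights $\chi_\alpha$ form a basis of $\fa^*$, and the lemma follows.
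\end{proof}

\subsection{Anosov subgroups}\label{sec:anosov}
Let $\G<G$ be finitely generated, with word length $|\cdot|$. It is \emph{undistorted} if $\|\mu(\g)\|\ge c|\g|-C$ on $\G$ for some $c,C>0$. We use the following results of \cite{KLP1,KLP2}; see also \cite{BPS}. For $\Theta=\iota\Theta$, the group $\G$ is $\Theta$-Anosov if and only if there are $c,C>0$ with
\begin{equation}\label{eq:anosov}
\alpha(\mu(\g))\ge c|\g|-C\qquad\text{for all }\g\in\G,\ \alpha\in\Theta.
\end{equation}
In that case $\G$ is word hyperbolic, and its boundary is equivariantly identified with its limit set $\Lambda(\G)\subset\F_\Theta$. Distinct points of $\Lambda(\G)$ are antipodal. If $\g_n\to p$ and $\g_n^{-1}\to q$ in $\G\cup\partial_\infty\G$, then $\g_nz\to p$ for all $z\in\F_\Theta$ antipodal to $q$. In addition, for $\alpha\in\Theta$, the operators $\g_n/\|\g_n\|$ on $V_\alpha$ accumulate only at $\pm v_p\otimes\varphi_q$.

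By \eqref{eq:anosov}, a subgroup of a $\Theta$-Anosov group is $\Theta$-Anosov exactly when it is quasiconvex. Recall also that the intersection of two quasiconvex subgroups of a hyperbolic group is quasiconvex, and that its limit set is the intersection of their limit sets \cite{GMRS}.

\section{The type of a ping-pong pair}\label{sec:type}

Replacing a ping-pong pair by its preimage, we may assume that it lies in $\F$. For compact $Z\subset\F$ and $w\in W$, put
\[
Z_w=\{\sigma\in\F\mid S_w(\sigma)\subset Z\}.
\]
Thus $I(Z)=\{w\mid Z_w\neq\emptyset\}$, and $(gZ)_w=gZ_w$. Since $S_w(k\smod)=kS_w(\smod)$ depends continuously on $k\in K$, the set $Z_w$ is compact, and
\begin{equation}\label{eq:derived}
Z\subset\Int Z'\quad\Longrightarrow\quad Z_w\subset\Int Z'_w.
\end{equation}

\begin{lemma}\label{lem:essential}
Let $Z$ be a nonempty compact proper subset of $\F$. Then $Z$ has an essential root. For each essential root $\alpha$, there is $w\in I(Z)$ such that $Z_w$ contains no $\alpha$-star.
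\end{lemma}
\begin{proof}
We have $1\in I(Z)$ and $w_0\notin I(Z)$. Hence $I(Z)$ is not invariant under all the generators $s_\alpha$ of $W$.

If $\alpha$ is essential, choose $w\in I(Z)$ with $s_\alpha w\notin I(Z)$. Suppose that $\St_\alpha(\sigma)\subset Z_w$. By \eqref{eq:panel}, every $z\in C_{s_\alpha w}(\sigma)$ lies in $C_w(\sigma')$ for some $\sigma'\in\St_\alpha(\sigma)$, and hence in $Z$. Taking closures gives $S_{s_\alpha w}(\sigma)\subset Z$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:transverse}
Let $Z\subset\F$ be a compact set which contains no $\alpha$-star and is mapped into its interior by some element of $G$. Then $Z$ is $\alpha$-transverse to some chamber.
\end{proposition}
\begin{proof}
The semigroup $\{g\mid gZ\subset\Int Z\}$ is open and nonempty, so it contains a regular transvection $g$. If $Z$ meets $C_{w_0u}(g_-)$, then $S_u(g_+)\subset Z$ by Lemma \ref{lem:dynamics}(i). As $\St_\alpha(g_+)\not\subset Z$, we get $s_\alpha\not\le u$, that is, $u\in W_\alpha$. Thus $Z$ is $\alpha$-transverse to $g_-$.
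\end{proof}

\begin{corollary}\label{cor:derived}
Let $(A,B)$ be a ping-pong pair for $(\G_A,\G_B;H)$. Then $I(A)=I(B)$. For every essential root $\alpha$ there is $w\in W$ such that $(A_w,B_w)$ is a ping-pong pair for the same triple, and each of $A_w$, $B_w$ is $\alpha$-transverse to some chamber.
\end{corollary}
\begin{proof}
Each of $A,B$ contains a translate of the other, so $I(A)=I(B)$. Choose $w$ for $A$ by Lemma \ref{lem:essential}. The sets $A_w,B_w$ are nonempty and $H$-invariant, and satisfy the ping-pong inclusions by \eqref{eq:derived}. For $a\in\G_A\setminus H$ and $b\in\G_B\setminus H$, we have $abA_w\subset\Int A_w$. By Proposition \ref{prop:transverse}, $A_w$ is $\alpha$-transverse to some chamber. So is $B_w\subset a^{-1}A_w$. In particular, both sets are proper.
\end{proof}

\section{Contraction}\label{sec:contraction}

In this section we fix $\alpha\in\Delta$ and work in $V_\alpha$. We also fix a finite family $\cZ$ of compact subsets of $\F$, each of which has nonempty interior and is $\alpha$-transverse to some chamber. For each $Z\in\cZ$, let $Q(Z)\subset\Int Z$ be compact. Enlarging $Q(Z)$, we assume that it has nonempty interior.

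\begin{lemma}\label{lem:harnack}
There is $c_0\in(0,1)$ such that, whenever $Z,Z'\in\cZ$ and $g\in G$ satisfy $gZ\subset Z'$,
\[
|gv_\sigma|\ge c_0\|g\|\qquad\text{for all }\sigma\in Q(Z).
\]
\end{lemma}
\begin{proof}
Let $Z^*$ be the set of chambers to which $\Int Z$ is $\alpha$-transverse. It is closed. Indeed, if $\sigma\in\Int Z$ is not $\alpha$-transverse to $\eta$, the same holds for $k\sigma$ and $k\eta$ for all $k\in K$ near $1$, and these chambers $k\eta$ fill a neighborhood of $\eta$. By compactness, $|\varphi_\eta(v_\sigma)|\ge c_1>0$ for $\eta\in Z^*$ and $\sigma\in Q(Z)$.

Fix a chamber $\zeta$ to which $Z'$ is $\alpha$-transverse. Then $|\varphi_\zeta(v_\sigma)|\ge c_2>0$ for $\sigma\in Z'$. If $gZ\subset Z'$, then $g^{-1}\zeta\in Z^*$. Write $\varphi_\zeta\circ g=t\varphi_{g^{-1}\zeta}$. For $\sigma\in Z$ we have
\[
|t|\ge|\varphi_\zeta(gv_\sigma)|\ge c_2|gv_\sigma|.
\]
These vectors $v_\sigma$ include a basis of $V_\alpha$, so $|t|\ge c_3\|g\|$, where $c_3>0$ depends only on $Z,Z'$. For $\sigma\in Q(Z)$ we conclude that
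\[
|gv_\sigma|\ge|\varphi_\zeta(gv_\sigma)|=|t|\,|\varphi_{g^{-1}\zeta}(v_\sigma)|\ge c_1c_3\|g\|.\qedhere
\]
\end{proof}

The lemma applies to every $g$ with $gZ\subset Z'$, and in particular to perturbations of a given product. This lets us gain a definite amount of contraction at each factor, in the spirit of Ma\~n\'e's perturbation arguments for dominated splittings \cite{Mane}.

\begin{proposition}\label{prop:chain}
Let $f$ be one of the functions $g\mapsto\alpha(\mu(g))$ and $g\mapsto\log\|g\|$. There are $c,C>0$ with the following property. If $m\ge0$, $Z_{-1},\dots,Z_m\in\cZ$ and $g_0,\dots,g_m\in G$ satisfy
\[
g_0Z_0\subset Z_{-1},\qquad g_jZ_j\subset Q(Z_{j-1})\quad(1\le j\le m),
\]
then
\[
f(g_0\cdots g_m)\ge c\sum_{j=0}^m\bigl(1+f(g_j)\bigr)-C.
\]
\end{proposition}
\begin{proof}
Put $g=g_0\cdots g_m$. Let $\sigma\in Q(Z_m)$, and put $\sigma_j=g_{j+1}\cdots g_m\sigma\in Q(Z_j)$. By Lemma \ref{lem:harnack},
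\[
\|g\|\ge|gv_\sigma|=\prod_j|g_jv_{\sigma_j}|\ge c_0^{m+1}\prod_j\|g_j\|.
\]
In view of \eqref{eq:gap}, for both choices of $f$ we get
\begin{equation}\label{eq:first}
f(g)\ge\sum_jf(g_j)-C_1(m+1),\qquad C_1=-2\log c_0.
\end{equation}

Fix $X\in\fa$ with $\alpha(X)=-2\varepsilon<0$, so small that $k\exp(X)k^{-1}Q(Z)\subset Z$ for all $k\in K$ and $Z\in\cZ$. Write $\sigma_j=k_j\smod$ with $k_j\in K$, and put $u_j=k_j\exp(X)k_j^{-1}$. Then $u_j$ fixes $\sigma_j$, and $\kappa(u_j,\sigma_j)=X$. The element
\[
g'=g_0u_0g_1u_1\cdots g_{m-1}u_{m-1}g_m
\]
maps $Z_m$ into $Z_{-1}$, and $\kappa(g',\sigma)=\kappa(g,\sigma)+mX$ by the cocycle identity. Lemma \ref{lem:harnack} and \eqref{eq:cocycle} give $\alpha(\kappa(g',\sigma))\ge\log c_0$. Hence
\[
\alpha(\kappa(g,\sigma))\ge2\varepsilon m+\log c_0.
\]
This holds for every $\sigma\in Q(Z_m)$. By Lemma \ref{lem:generic}, $\alpha(\mu(g))-2\varepsilon m$ is bounded below by a constant. Since $\log\|g\|\ge\alpha(\mu(g))/2$, for both choices of $f$ we have
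\begin{equation}\label{eq:second}
f(g)\ge\varepsilon(m+1)-C_2.
\end{equation}
Finally, add $t$ times \eqref{eq:first} to $1-t$ times \eqref{eq:second}, where $t\in(0,1)$ satisfies $(1-t)\varepsilon-tC_1=t$. This proves the proposition with $c=t$.
\end{proof}

\section{Words with long letters}\label{sec:long}

Here $\G_A,\G_B$ are $\Theta$-Anosov and satisfy \eqref{star}, and $|\cdot|$ is a word length on $\G=\<\G_A,\G_B\>$. The result of this section is a quantitative counterpart of the virtual amalgam theorem of \cite{DT}. As there and in \cite{DK2}, we normalize letters by elements of $H$.

In each double coset $HxH\subset\G_A\setminus H$, choose an element of least length for a fixed word metric on $\G_A$. Let $R_A$ be the set of chosen elements, and define $R_B$ in the same way. Every element of $\G$ can be written as
\begin{equation}\label{eq:word}
h_0x_1h_1\cdots x_kh_k,\qquad k\ge0,
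\end{equation}
with $h_i\in H$ and with the $x_i$ taken alternately from $R_A$ and $R_B$.

Let $D_A\subset\Lambda(\G_A)$ be the compact, possibly empty, set of accumulation points of $R_A\cup R_A^{-1}$. Define $D_B$ similarly.

\begin{lemma}\label{lem:D}
The sets $D_A$ and $D_B$ are disjoint from $\Lambda(H)$.
\end{lemma}
\begin{proof}
Suppose that $x_n\in R_A\cup R_A^{-1}$ converges to a point of $\Lambda(H)$. By quasiconvexity, the geodesic $[1,x_n]$ in $\G_A$ passes within a uniformly bounded distance of some $h_n\in H$, with $h_n\to\infty$. Then $h_n^{-1}x_n$ is shorter than $x_n$ for large $n$, a contradiction. The same argument applies to $R_B$.
\end{proof}

\begin{proposition}\label{prop:long}
For $\beta\in\Theta$ there are a finite set $R_0\subset R_A\cup R_B$ and $c,C>0$ such that
\[
\beta(\mu(g))\ge c|g|-C
\]
for every $g$ of the form \eqref{eq:word} in which no $x_i$ lies in $R_0$.
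\end{proposition}
\begin{proof}
We work in $V_\beta$ and write $\hat g=g/\|g\|$. Let $\mathcal H$ be the closure of $\{\hat h\mid h\in H\}$. It is compact, and each of its elements is either some $\hat h$ or an operator $\pm v_{p'}\otimes\varphi_{q'}$ with $p',q'\in\Lambda(H)$.

We claim that there is $\delta\in(0,1)$ such that, for all $T\in\mathcal H$ and $p,q\in D_A\cup D_B$,
\begin{equation}\label{eq:delta1}
|Tv_p|\ge\delta,\qquad\|\varphi_q\circ T\|\ge\delta,
\end{equation}
and
\begin{equation}\label{eq:delta2}
|\varphi_q(Tv_p)|\ge\delta\qquad\text{if }(p,q)\in(D_A\times D_B)\cup(D_B\times D_A).
\end{equation}
By compactness, it suffices to check that these quantities are nonzero. For $T=\hat h$, this is clear in \eqref{eq:delta1}. In \eqref{eq:delta2} it holds because $hp$ is antipodal to $q$, by Lemma \ref{lem:D} and \eqref{star}. For $T=\pm v_{p'}\otimes\varphi_{q'}$, it holds because $\Lambda(H)$ is antipodal to $D_A\cup D_B$, by Lemma \ref{lem:D} and the antipodality of each of $\Lambda(\G_A)$ and $\Lambda(\G_B)$. The claim follows.

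Choose $c,C>0$ with $\beta(\mu(x))\ge2c|x|-C$ for $x\in\G_A\cup\G_B$, and put $L=2C+2\log(2/\delta)$. By Section \ref{sec:anosov}, all $x\in R_A\cup R_B$ outside a finite set $R_0$ satisfy
\[
c|x|\ge L\qquad\text{and}\qquad\|\hat x-v_p\otimes\varphi_q\|\le\delta^2/8
\]
for some $p,q$ and a suitable choice of signs. Here $p,q\in D_A$ if $x\in R_A$, and $p,q\in D_B$ if $x\in R_B$.

Let $g$ be as in the statement. We may assume $k\ge1$. Let $p_i,q_i$ be the points attached to $x_i$. Call a vector $u$ \emph{$i$-admissible} if $|u|\le2$ and $|\varphi_{q_i}(\hat h_iu)|\ge\delta/2$. For such $u$,
\[
\hat x_i\hat h_iu=t(v_{p_i}+r),\qquad |t|\ge\delta/2,\quad|r|\le\frac{2\cdot\delta^2/8}{\delta/2}=\delta/2.
\]
If $i>1$, then $v_{p_i}+r$ is $(i-1)$-admissible by \eqref{eq:delta2}. If $i=1$, then $|\hat h_0(v_{p_1}+r)|\ge\delta/2$ by \eqref{eq:delta1}. There is a $k$-admissible unit vector, again by \eqref{eq:delta1}. Therefore
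\[
\|\hat h_0\hat x_1\hat h_1\cdots\hat x_k\hat h_k\|\ge(\delta/2)^{k+1}.
\]
Now \eqref{eq:gap} yields
\[
\beta(\mu(g))\ge2c\sum_i|h_i|+2c\sum_i|x_i|-(k+1)L\ge c|g|-L.\qedhere
\]
\end{proof}

\section{Conclusion of the proof of Theorem \ref{thm:A}}\label{sec:conclusion}

The first assertions of the theorem are Lemma \ref{lem:pingpong}, Lemma \ref{lem:essential} and Corollary \ref{cor:derived}. Parts (i) and (iii) rest on the following estimate.

\begin{proposition}\label{prop:main}
In the setting of Theorem \ref{thm:A}, assume \eqref{star}. Let $\alpha$ be essential, and let $f$ be $\alpha\circ\mu$ or $\log\|\cdot\|_\alpha$. Suppose that some $\beta\in\Theta$ and $\lambda>0$ satisfy $f\ge\lambda\,\beta\circ\mu$ on $G$. Then there are $c,C>0$ with $f(\g)\ge c|\g|-C$ for all $\g\in\G$.
\end{proposition}
\begin{proof}
Replace $(A,B)$ by the pair from Corollary \ref{cor:derived}, and let $R_0$ be given by Proposition \ref{prop:long}. Put $\cZ=\{A,B\}$. Since $R_0$ is finite, we can choose the compact sets $Q(A)\subset\Int A$ and $Q(B)\subset\Int B$ so that
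\[
yB\subset Q(A)\quad(y\in R_0\cap R_A),\qquad yA\subset Q(B)\quad(y\in R_0\cap R_B).
\]
Write $\g$ in the form \eqref{eq:word}, and cut this word immediately before each letter $x_i\in R_0$. We obtain
\[
\g=g_0g_1\cdots g_m,\qquad g_j=y_j\ell_j\quad(j\ge1),
\]
where $y_j\in R_0$, and where $g_0$ and the $\ell_j$ are words as in Proposition \ref{prop:long}. If $m=0$, that proposition gives the result. So assume $m\geq1$.

For $j\ge1$, let $Z_j$ be the source of $g_j$ and $Z_{j-1}$ its target. This is consistent because the letters alternate. By the choice of $Q$, we have $g_jZ_j\subset Q(Z_{j-1})$. Also, $g_0$ maps $Z_0$ into $A$ or into $B$. Thus Proposition \ref{prop:chain} applies.

By Proposition \ref{prop:long} and the finiteness of $R_0$, we have $\beta(\mu(g_j))\ge c'|g_j|-C'$ with uniform constants. Since $f\ge\lambda\,\beta\circ\mu\ge0$, it follows that $1+f(g_j)\ge c''|g_j|$ for a uniform $c''>0$. Hence
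\[
f(\g)\ge c\sum_j(1+f(g_j))-C\ge cc''|\g|-C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(i) Assume \eqref{star}. For essential $\alpha\in\Theta$, Proposition \ref{prop:main} with $f=\alpha\circ\mu$ and $\beta=\alpha$ gives \eqref{eq:anosov}. Any other root of $\Theta$ is $\iota\alpha$ for such an $\alpha$, and $(\iota\alpha)(\mu(\g))=\alpha(\mu(\g^{-1}))$. Thus $\G$ is $\Theta$-Anosov.

Conversely, let $\G$ be $\Theta$-Anosov. Then $\G_A$ and $\G_B$ are quasiconvex in $\G$. By Lemma \ref{lem:pingpong}, $H=\G_A\cap\G_B$. So $H$ is quasiconvex and $\Lambda(H)=\Lambda(\G_A)\cap\Lambda(\G_B)$. Since distinct points of $\Lambda(\G)$ are antipodal, \eqref{star} follows.

(ii) The hypothesis says that $s_\alpha\notin I(A)$ for $\alpha\in\Theta$. As $1\in I(A)$, each such $\alpha$ is essential. If $A$ is antipodal to a point, then its preimage in $\F$ is $\alpha$-transverse to a chamber for every $\alpha\in\Theta$. It then contains no $\alpha$-star, by Section \ref{sec:flags}.

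(iii) Let $\alpha$ be essential. We claim that the irreducible component of $\Delta$ containing $\alpha$ contains some $\beta\in\Theta$. Otherwise, the corresponding simple factor of $G^0$ acts trivially on $\F_\Theta$. It then preserves the preimage of $A$, and hence every $A_w$. Each $\alpha$-star lies in an orbit of this factor, so every nonempty $A_w$ contains an $\alpha$-star. This contradicts Lemma \ref{lem:essential} and proves the claim.

The weight $\chi_\alpha$ is a combination, with strictly positive coefficients, of the simple roots in the component of $\alpha$. So Proposition \ref{prop:main} applies to $f=\log\|\cdot\|_\alpha=\chi_\alpha\circ\mu$, and shows that $\G$ is undistorted.

(iv) Let $p\in\Lambda(\G)$, and choose $\g_n\to p$ with $\g_n^{-1}\to q$. After extraction, one of the two sets $A,B$ is mapped into $A\cup B$ by every $\g_n$. This set has nonempty interior, so it contains a point $z$ antipodal to $q$. Then $p=\lim\g_nz\in A\cup B$.
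\end{proof}

\begin{remark}\label{rem:DK}
In \cite{DK1} and in \cite[Theorem A]{DK2}, the sets $\Int A$ and $\Int B$ are antipodal. Then $A\subset b^{-1}\Int B$ is antipodal to a point, so $\Theta\subset\Type(A)$. The argument for (iv) gives $\Lambda(\G_A)\subset A$ and $\Lambda(\G_B)\subset B$. Both papers assume that $A$ is antipodal to $\Lambda(\G_B)\setminus\Lambda(H)$, and that $H$ is quasiconvex in one factor, hence Anosov and quasiconvex in the other. So \eqref{star} holds, and both theorems are special cases of Theorem \ref{thm:A}.
\end{remark}

\section{Optimality}\label{sec:optimal}

Let $I\subset W$ be a nonempty \emph{ideal}, meaning that $u\le w\in I$ implies $u\in I$. Define the thickening and the basin of a chamber by
\[
\Th(\sigma)=\bigcup_{w\in I}C_w(\sigma),\qquad\Bas(\sigma)=\bigcup_{w\in I}C_{w_0w}(\sigma).
\]
The set $\Th(\sigma)$ is compact. Since left multiplication by $w_0$ reverses the Bruhat order, the condition $z\in\Bas(\sigma)$ is open in $(\sigma,z)$. Hence, for compact $A,B\subset\F$, the sets
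\begin{align*}
U_A&=\{\sigma\mid\Th(\sigma)\subset\Int A,\ B\subset\Bas(\sigma)\},\\
U_B&=\{\sigma\mid\Th(\sigma)\subset\Int B,\ A\subset\Bas(\sigma)\}
\end{align*}
are open.

\begin{proposition}\label{prop:construct}
Let $\Theta'=\iota\Theta'$ and $W_{\Theta'}I=I$. Let $A,B$ be compact proper subsets of $\F$ with $U_A,U_B\neq\emptyset$. Then there are regular transvections $a,b$ such that:
\begin{enumerate}
\item $\{a_+,a_-\}$ is antipodal to $\{b_+,b_-\}$;
\item $(A,B)$ is a ping-pong pair for $(\<a\>,\<b\>)$;
\item $\<a,b\>$ is not $\Theta$-Anosov for any $\Theta=\iota\Theta$ with $\Theta\not\subset\Theta'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $g$ be a regular transvection with $g_\pm\in U_B$. By Lemma \ref{lem:dynamics}(ii) and compactness of $A$, we have $g^nA\subset\Int B$ for all large $|n|$. The same holds with $A,B$ exchanged. So (ii) will hold once $a,b$ are sufficiently high powers of regular transvections with $a_\pm\in U_A$ and $b_\pm\in U_B$.

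Choose antipodal chambers $b_\pm\in U_B$, and a chamber $a_+\in U_A$ antipodal to both. Fix $b$ with these attracting and repelling chambers, taking a power so high that $b^nA\subset\Int B$ for all $n\ne0$ and $x=ba_+$ is antipodal to $a_+$. The latter is possible because $b^na_+\to b_+$. Note that $x$ is also antipodal to $b_\pm$.

Since $\Theta'$ is $\iota$-invariant, $w_0$ normalizes $W_{\Theta'}$. Thus both $I$ and $w_0I$ are left $W_{\Theta'}$-invariant. By \eqref{eq:panel}, $\Th(\sigma)$ and $\Bas(\sigma)$ are constant along $\alpha$-stars for $\alpha\notin\Theta'$. Consequently, $y\in U_A$ and $\pos(y,y')\in W_{\Theta'}$ imply $y'\in U_A$.

Let $w'$ be the longest element of $W_{\Theta'}$. Take $y\in U_A$ antipodal to $x$, and take $y'$ in the apartment through $x$ and $y$ with $\pos(y,y')=w'$. Then $y'\in U_A\cap C_{w_0w'}(x)$. The chambers which fail to be antipodal to one of $a_+,b_+,b_-$ form the zero set of a real analytic function on $\F$. This function is nonzero at $x$, which lies in the closure of the cell $C_{w_0w'}(x)$. As the cell is a connected analytic manifold, the zero set is nowhere dense in it. We can therefore choose
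\[
a_-\in U_A\cap C_{w_0w'}(x)
\]
antipodal to $a_+,b_+,b_-$. Let $a$ be a sufficiently high power of a regular transvection with attracting and repelling chambers $a_\pm$. Then (i) and (ii) hold, and $\<a,b\>$ is free on $a,b$.

If $\alpha\in\Theta\setminus\Theta'$, then $w'\notin W_\alpha$, so $a_-$ is not $\alpha$-transverse to $x$. But $a_-$ and $x$ are the attracting chambers of $a^{-1}$ and $bab^{-1}$, and these elements have distinct attracting points in the boundary of the free group. If $\<a,b\>$ were $\Theta$-Anosov, the images of $a_-$ and $x$ in $\F_\Theta$ would be antipodal. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We pass to preimages in $\F$ and take $I=I(A)=I(B)$. This is an ideal, and it is left $W_{\Theta'}$-invariant for $\Theta'=\Type(A)$. The open semigroup
\[
\{g\in G\mid gA\subset\Int A,\ g^{-1}B\subset\Int B\}
\]
contains every reduced product with source and target $A$. So it contains a regular transvection $g$.

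If $A$ meets $C_{w_0w}(g_-)$, then $S_w(g_+)\subset\Int A$ by Lemma \ref{lem:dynamics}(i), and so $w\in I$. Thus $A\subset\Bas(g_-)$. Conversely, let $w\in I$. By \eqref{eq:derived}, $A_w$ has nonempty interior, so it contains a chamber $\sigma$ antipodal to $g_-$. The chamber at position $w$ from $\sigma$ in the apartment through $\sigma$ and $g_-$ lies in $A\cap C_{w_0w}(g_-)$. Using Lemma \ref{lem:dynamics}(i) again, we get $\Th(g_+)\subset\Int A$.

The same reasoning for $B$ and $g^{-1}$ gives $B\subset\Bas(g_+)$ and $\Th(g_-)\subset\Int B$. Hence $g_+\in U_A$ and $g_-\in U_B$, and Proposition \ref{prop:construct} provides $a$ and $b$. The groups $\<a\>,\<b\>$ are $\Delta$-Anosov, with limit sets $\{a_\pm\}$, $\{b_\pm\}$. By Theorem \ref{thm:A}(i), $\<a,b\>$ is $\Theta$-Anosov for every nonempty $\iota$-invariant $\Theta\subset\Type(A)$. By Proposition \ref{prop:construct}(iii), it is $\Theta$-Anosov for no other $\Theta$.
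\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
For (i), apply Theorem \ref{thm:A}(i) with $\Theta=\Type(A)$.

For (ii), note that $\Delta$ is a single $\iota$-orbit exactly in rank one and in type $A_2$. In these cases $\Type(A)=\Delta$ for every pair, and Theorem \ref{thm:A}(i) applies.

In all other cases, there is an $\iota$-orbit $\Theta'$ with $\Theta\not\subset\Theta'$. The set $I=W_{\Theta'}W_\Theta$ is an ideal, by the subword property of the Bruhat order. The thickening $\Th(\sigma)$ consists of the chambers whose face of type $\Theta$ lies in a common chamber with the face of type $\Theta'$ of $\sigma$. In particular, it is the preimage of a compact subset of $\F_\Theta$.

Let $g$ be a regular transvection. Chambers of an irreducible spherical building have diameter less than $\pi/2$, while the faces of type $\Theta'$ of $g_+$ and $g_-$ contain points at distance $\pi$. Hence $\Th(g_+)\cap\Th(g_-)=\emptyset$. If $z\in\Th(g_+)\cap C_{w_0w}(g_-)$, then $z_w=\lim g^nz\in\Th(g_+)$, so $w\in I$. Thus $\Th(g_+)\subset\Bas(g_-)$, and symmetrically $\Th(g_-)\subset\Bas(g_+)$.

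Let $A,B\subset\F_\Theta$ be small disjoint compact neighborhoods of the images of $\Th(g_+)$ and $\Th(g_-)$. For their preimages we have $g_+\in U_A$ and $g_-\in U_B$. Proposition \ref{prop:construct} now gives a counterexample to the assertion.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Ping-pong in projective space}
Let $G=\SL(d,\R)$, with simple roots $\alpha_1,\dots,\alpha_{d-1}$, and abbreviate $\{\alpha_k,\alpha_{d-k}\}$-Anosov to $k$-Anosov.

\begin{corollary}
Let $(A,B)$ be a ping-pong pair for $(\G_A,\G_B)$ in ${\mathbb P}(\R^d)$. Let $k$ be the largest dimension of a linear subspace whose projectivization lies in $A$. Then $\<\G_A,\G_B\>$ is $k$-Anosov if and only if $\G_A,\G_B$ are $k$-Anosov and have antipodal limit sets.
\end{corollary}
\begin{proof}
The variety $S_w(\sigma)$ projects onto the projectivization of the $w(1)$-dimensional member of the flag $\sigma$. So $I(A)=\{w\mid w(1)\le k\}$, and $\alpha_k$ is the only essential root. Apply Theorem \ref{thm:A}(i), noting that free factors of an Anosov group are undistorted in it, hence Anosov.
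\end{proof}

\subsection{Uniform ping-pong and arbitrary factors}

\begin{corollary}\label{cor:uniform}
Let $(A,B)$ be a ping-pong pair for arbitrary subgroups $(\G_A,\G_B)$. Suppose that $\bigcup_{a\in\G_A\setminus\{1\}}aB$ is relatively compact in $\Int A$, and symmetrically for $\G_B$. Then there are $c,C>0$ such that, for all reduced products and all $\alpha\in\Type(A)$,
\[
\alpha(\mu(x_1\cdots x_k))\ge c\sum_{i=1}^k\bigl(1+\alpha(\mu(x_i))\bigr)-C.
\]
If $G$ is simple, the same holds with $\|\mu(\cdot)\|$ in place of $\alpha(\mu(\cdot))$.

In particular, if $\Theta=\iota\Theta\subset\Type(A)$ and both factors are $\Theta$-Anosov, then so is $\<\G_A,\G_B\>$. If $G$ is simple and both factors are undistorted, then so is $\<\G_A,\G_B\>$.
\end{corollary}
\begin{proof}
Passing to inverses, we may assume that $\alpha$ is essential. By \eqref{eq:derived}, the pair $(A_w,B_w)$ of Corollary \ref{cor:derived} inherits the relative compactness assumption. Apply Proposition \ref{prop:chain} with $g_0=1$ and $g_j=x_j$. When $G$ is simple, $\chi_\alpha$ is comparable to the norm on $\fa^+$, which gives the second inequality.
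\end{proof}

\subsection{Schottky subgroups}
A strict Schottky configuration on a flag manifold always produces an Anosov group, with no assumption on the dynamics of the generators.

\begin{corollary}
Let $E$ consist of a basis of the free group $F_n$, $n\ge2$, and the inverses of its elements. Let $\rho:F_n\to G$ be a homomorphism. Suppose that nonempty compact proper subsets $A^x$, $x\in E$, of a flag manifold satisfy $\rho(x)A^y\subset\Int A^x$ whenever $y\ne x^{-1}$. Then these sets have a common type $\Theta\neq\emptyset$, and $\rho$ is injective with $\Theta$-Anosov image.
\end{corollary}
\begin{proof}
We have $I(A^y)\subset I(A^x)$ for $y\ne x^{-1}$. Passing through a third letter, we see that all these ideals coincide. Let $\alpha$ be essential, and choose $w$ in the common ideal with $s_\alpha w$ outside it. By the proof of Lemma \ref{lem:essential}, by \eqref{eq:derived} and by Proposition \ref{prop:transverse}, the sets $(A^x)_w$ form a family $\cZ$ as in Section \ref{sec:contraction}. As $E$ is finite, Proposition \ref{prop:chain} applies to all reduced words, and gives $\alpha(\mu(\rho(\g)))\ge c|\g|-C$. The kernel of $\rho$ is therefore finite, hence trivial. Passing to inverses gives \eqref{eq:anosov} for all roots of $\Theta$.
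\end{proof}

\subsection{A disjoint pair with non-antipodal limit sets}

\begin{example}\label{ex}
Let $G=\SL(3,\R)$ and $a={\rm diag}(t,1,t^{-1})$, with $t>1$. Let $b$ have eigenvalues $t,1,t^{-1}$ on the vectors
\[
f_1=(0,1,-1),\qquad f_2=(1,0,-1),\qquad f_3=(-1,-1,3).
\]
The dual basis is $\psi_1=x_1+2x_2+x_3$, $\psi_2=2x_1+x_2+x_3$, $\psi_3=x_1+x_2+x_3$.

Let $A\subset{\mathbb P}(\R^3)$ be a compact neighborhood of the triangle $T=\{[x]\mid x_1,x_2,x_3\ge0\}$ on which $\psi_2/\psi_1$ and $\psi_3/\psi_1$ are finite and positive. It misses $[f_1]$ and $[f_3]$, where $\psi_2$ vanishes. Let $B=B_1\cup B_3$, where $B_3$ is a closed disk around $[f_3]$ and
\[
B_1=\{[s:1:u]\mid0\le s\le r,\ |u+1|\le r\}.
\]
Take $B_3$ and $r>0$ so small that $A\cap B=\emptyset$, that $x_3\ne0$ on $B$, and that $x_1\ne0$ on $B_3$.

As $t\to\infty$, uniformly in $n\ge1$, we have $a^{-n}B\to[e_3]$, $a^nB_3\to[e_1]$ and $b^{-n}A\to[f_3]$. Likewise, $a^nB_1$ accumulates only on the side of $T$ joining $[e_1]$ to $[e_2]$. Finally, for $[x]\in A$ with $\psi_1(x)=1$,
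\[
b^nx=t^nf_1+\psi_2(x)f_2+t^{-n}\psi_3(x)f_3.
\]
For large $t$, this point is close to $[f_1]$ and its first two coordinates are positive. So it lies in $\Int B_1$.

Thus, for large $t$, the preimages of $A$ and $B$ in $\F$ form a disjoint ping-pong pair for the $\Delta$-Anosov groups $\<a\>$ and $\<b\>$, and its type is $\Delta$. However, $[f_1]$ lies on the line $x_1=0$, which belongs to the repelling flag of $a$. So $b_+$ is not antipodal to $a_-$, and the free group $\<a,b\>$ is not Anosov.
\end{example}

\end{document}
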